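\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\FG}{\mathbb{F}}
\newcommand{\grp}{\textup{GR}}
\newcommand{\veps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\tila}{\tilde{A}}
\newcommand{\acons}[1]{\langle #1\rangle}
\newcommand{\econs}[1]{\langle #1\rangle_{\veps}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Min}{Min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Group separation by counting}
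\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Place and Zeitoun proved that covering regular languages by \emph{group languages} amounts to testing the emptiness of an intersection of automata. Their theorem is a form of a result of Ash, and their proof goes through a tower of group extensions. We give a short, self-contained proof of the full statement, which builds the required permutation automaton in one step. The states of this automaton are labeled by sets of states of the inputs. An explicit formula prescribes how many labels contain each given set, a union bound shows that the prescription can be met, and the transitions are obtained by matching two lists that have the same entries.

For inputs with $n$ states in total, the permutation automaton has $2^{2^{O(n\log n)}}$ states. The same construction proves the product theorem of Ribes and Zalesskii.
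\end{abstract}

\section{Introduction}

\noindent
{\bf Context.} The \emph{separation} problem for a class of languages asks whether some member of the class contains one given regular language and avoids another. The \emph{covering} problem~\cite{covering} extends this question to any finite number of inputs. A decision procedure for either problem usually looks for an obstruction of a specified form. The hard part of its correctness proof is to construct a separator, or a cover, when there is no obstruction.

\medskip\noindent
{\bf Group languages.} We consider the class \grp{} of languages recognized by finite groups. Place and Zeitoun~\cite{pz} associate to each nondeterministic finite automaton (NFA) $\As$ a second automaton $\econs{\As}$, computable in polynomial time. Their main theorem says that the languages of $\As_1,\dots,\As_k$ are \grp-coverable exactly when no word is accepted by all of $\econs{\As_1},\dots,\econs{\As_k}$.

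\medskip\noindent
{\bf Motivations.} Decidability results for classes built on top of \grp, such as levels of concatenation hierarchies~\cite{hierarchies}, depend on \grp-separation. An easy proof is therefore worth having. The one in~\cite{pz} is elementary but delicate. For inputs with $n$ states, it constructs $n^3$ successive group extensions, each exponentially larger than the previous one. It carries two synchronization properties through this induction, with a case analysis for each.

\medskip\noindent
{\bf Connection with other fields.} Decidability of \grp-covering was first obtained from Ash's theorem on finite semigroups~\cite{ash}; see~\cite{hmpr,almeida}. For separation, Pin and Reutenauer~\cite{pr} provided a second route, through the statement that a product of finitely many finitely generated subgroups of a free group is closed in the profinite topology. Ribes and Zalesskii~\cite{rz} proved this product theorem. A third route is the theorem of Herwig and Lascar on extending partial automorphisms~\cite{hl}, which has a combinatorial proof by Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{hkn}. Auinger, Bitterlich and Otto~\cite{abo} give a full account of the equivalence of the three theorems. The passage from the product theorem to Ash's theorem is itself a substantial argument.

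Besides~\cite{pz}, the most direct proofs that we know in this area are those of Auinger~\cite{auinger} and of Auinger and Steinberg~\cite{as}. Zhai~\cite{zhai} has written a recent exposition of the latter. These proofs also iterate group extensions, and they argue by induction on configurations of paths in the resulting Cayley graphs.

\medskip\noindent
{\bf Contributions.} We prove the main theorem of~\cite{pz}, for any number of arbitrary NFAs, by counting. The proof needs no group extension, no folding, and no induction on the way runs cross strongly connected components. The only outside result that it uses is the uniqueness of reduced words in a free group.

We look for a permutation automaton whose states are labeled by sets of input states, consistently with the input transitions. We first choose, by a formula, the number of labels that should contain each set. We then check that these numbers are attained, both by a list of labels and, for each letter, by a list of consistent pairs of labels. The two columns of a list of pairs are necessarily rearrangements of the list of labels, and this defines the permutation associated to the letter. The construction also gives a doubly exponential bound on the size of the automaton. We know of no earlier proof of such a bound.

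Several ingredients are borrowed. Prescribing the sizes of intersections, and deducing bijections by inclusion--exclusion, is a method from the work of Hrushovski, Herwig and Lascar on partial automorphisms~\cite{hrushovski,herwig,hl}. Assembling a finite action of a free group from balanced local counts is a known technique in symbolic dynamics, used by Piantadosi~\cite{piantadosi} and Bowen~\cite{bowen}. Our rank function is a numerical form of the multiset ordering~\cite{dm}. The new ingredient is the choice of the counts, in~\eqref{eq:N} below, which handles all strongly connected components and all $k$ inputs at once. For the easy implication of the theorem, we follow~\cite{pz}.

\medskip\noindent
{\bf Organization.} Section~\ref{sec:prelims} fixes the terminology and recalls the automata constructions. Section~\ref{sec:grp} states and proves the theorem, and then derives the product theorem.

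\section{Preliminaries}
\label{sec:prelims}

\subsection{Words and automata}

Throughout, $A$ is a finite alphabet. An NFA is written $\As=(Q,I,F,\delta)$, where $Q$, $I$, $F$ and $\delta$ are its sets of states, initial states, final states and transitions. Its language is $L(\As)$. Two states are \emph{strongly connected} if each is reachable from the other. Every state is reachable from itself.

Let $\tila=A\cup A\inv$, where $A\inv$ is a disjoint copy of $A$, and set $(a\inv)\inv=a$. To \emph{reduce} a word of $\tila^*$ is to delete factors $bb\inv$, with $b\in\tila$, until none is left. We write $\FG$ for the free group on $A$, and $[w]\in\FG$ for the value of a word $w\in\tila^*$. For $L\subseteq\tila^*$, we let $[L]=\{[w]\mid w\in L\}$. Recall that the result of reducing $w$ depends only on $[w]$. In particular, $w$ reduces to the empty word $\veps$ if and only if $[w]=1$.

\subsection{Group languages, separation and covering}

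A \emph{group language} is a set $\alpha\inv(P)$, where $\alpha:A^*\to G$ is a morphism into a finite group and $P\subseteq G$. A \emph{permutation automaton} is a complete deterministic finite automaton whose letters act bijectively on the states. Its language is a group language, recognized by the symmetric group on these states.

A finite set of languages $\Lb$ is \emph{\grp-coverable} if there is a finite set $\Kb$ of group languages, with union $A^*$, each of which is disjoint from at least one member of $\Lb$. Since \grp{} is a Boolean algebra, the general covering problem reduces to this one, and separation is the case of two languages~\cite{covering}.

\subsection{Automata-based constructions}

Let $\As$ be an NFA over $A$. The following two automata are defined in~\cite{pz}. Both keep the states, initial states and final states of $\As$.
\begin{itemize}
\item $\acons{\As}$ is obtained from $\As$ by adding $(q,a\inv,p)$ for each transition $(p,a,q)$ such that $p$ and $q$ are strongly connected.
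\item $\econs{\As}$ is obtained from $\acons{\As}$ by adding $(p,\veps,q)$ whenever $\acons{\As}$ has a run from $p$ to $q$ whose label reduces to $\veps$.
\end{itemize}
Call an NFA over $\tila$ \emph{locally symmetric} if, for each transition $(p,b,q)$ between strongly connected states, $(q,b\inv,p)$ is a transition too. Reachability is the same in $\As$ and in $\acons{\As}$, so $\acons{\As}$ is locally symmetric.

The second construction is the classical saturation of Benois~\cite{benois}. It serves to compare languages inside $\FG$.

\begin{lemma}\label{lem:benois}
For NFAs $\As_1,\dots,\As_k$ over $A$, we have
\[
\bigcap_{j\le k}L(\econs{\As_j})=\emptyset
\iff
\bigcap_{j\le k}[L(\acons{\As_j})]=\emptyset .
\]
\end{lemma}

\begin{proof}
If $\econs{\As_j}$ accepts $u$, then expanding the $\veps$-transitions of an accepting run shows that $[u]\in[L(\acons{\As_j})]$.

Conversely, suppose that $\acons{\As_j}$ accepts a word $w$ of value $g$. Reduce $w$, and let $b_1,\dots,b_m$ be the surviving letters. No survivor lies between two letters that cancel each other. Hence $w=v_0b_1v_1\cdots b_mv_m$, where each $v_i$ reduces to $\veps$. Replacing the runs on the $v_i$ by $\veps$-transitions shows that $\econs{\As_j}$ accepts $b_1\cdots b_m$. This word depends only on $g$, and not on $j$.
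\end{proof}

\section{Covering for group languages}
\label{sec:grp}

\subsection{Statement}

\begin{theorem}[Place and Zeitoun~\cite{pz}]\label{thm:main}
For any $k\ge1$ and any NFAs $\As_1,\dots,\As_k$ over $A$, the following are equivalent:
\begin{enumerate}
\item $\{L(\As_1),\dots,L(\As_k)\}$ is \grp-coverable.
\item $\bigcap_{j\le k}L(\econs{\As_j})=\emptyset$.
\end{enumerate}
\end{theorem}

As observed in~\cite{pz}, the second condition can be tested in polynomial space, and in polynomial time when $k$ is fixed.

\begin{example}
Take the two-state automata for $a^+$ and $b^+$, each with a loop on its final state. Once these loops are reversed, the automata accept $aa\inv$ and $bb\inv$ respectively. After saturation, both accept $\veps$. So no group language separates $a^+$ from $b^+$.
\end{example}

\subsection{Proof argument}

By Lemma~\ref{lem:benois}, we may replace Condition~2 by $\bigcap_{j\le k}[L(\acons{\As_j})]=\emptyset$.

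\smallskip\noindent
{\bf Implication $1)\Rightarrow2)$.} Suppose that $g$ belongs to every $[L(\acons{\As_j})]$, and let $\Kb$ be a finite set of group languages with union $A^*$. We find a member of $\Kb$ that meets every $L(\As_j)$. Taking a direct product gives one morphism $\alpha:A^*\to G$ into a finite group that recognizes all members of $\Kb$. Extend it to $\FG$.

Consider a transition $(q,a\inv,p)$ of $\acons{\As_j}$ with $a\in A$. Then $\As_j$ has the transition $(p,a,q)$ and a run from $q$ to $p$, labeled by some word $v$. The word $v(av)^{|G|-1}$ labels a run of $\As_j$ from $q$ to $p$, and its image is $\alpha(a)\inv$ because $\alpha(av)^{|G|}=1$. Making these replacements in an accepting run of value $g$ gives $w_j\in L(\As_j)$ with $\alpha(w_j)=\alpha(g)$. A member of $\Kb$ that contains $w_1$ therefore contains all the $w_j$.

\smallskip\noindent
{\bf Implication $2)\Rightarrow1)$.} This follows from the next proposition.

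\begin{proposition}\label{prop:action}
Let $\Bs_1,\dots,\Bs_k$ be locally symmetric NFAs over $\tila$, with $n\ge1$ states in total, such that $\bigcap_{j\le k}[L(\Bs_j)]=\emptyset$. There are a right action of $\FG$ on a set $X$ of size $(2n)^{(2n)^{n+1}}$ and a point $x_0\in X$ such that
\[
\bigcap_{j\le k}x_0\cdot[L(\Bs_j)]=\emptyset .
\]
\end{proposition}

Indeed, apply it to $\Bs_j=\acons{\As_j}$ (if there are no states at all, the cover $\{A^*\}$ works). For $x\in X$, let
\[
K_x=\{w\in A^*\mid x_0\cdot[w]=x\}.
\]
Each $K_x$ is accepted by a permutation automaton with state set $X$. The union of these languages is $A^*$, and none of them meets all the $L(\As_j)$. This is Condition~1.

\smallskip
We now prove Proposition~\ref{prop:action}. Write $\Bs_j=(Q_j,I_j,F_j,\delta_j)$. Let $\Bs$ be the disjoint union of these automata, with states $Q$, initial states $I$ and transitions $\delta$. Set $d=2n$. We construct the action together with \emph{labels} $S_x\subseteq Q$, for $x\in X$, such that:
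\begin{itemize}
\item[(a)] some label $S_{x_0}$ contains $I$;
\item[(b)] no label meets all of $F_1,\dots,F_k$;
\item[(c)] if $p\in S_x$ and $(p,b,q)\in\delta$, then $q\in S_{x\cdot[b]}$.
\end{itemize}
This suffices. If $w\in L(\Bs_j)$, then (a) and (c), applied along an accepting run, show that $S_{x_0\cdot[w]}$ meets $F_j$. By~(b), no point can lie in all the sets $x_0\cdot[L(\Bs_j)]$.

\smallskip\noindent
{\bf Step 1: choosing the counts.} We define a preorder on $\Omega=\FG\times Q$ by setting
\[
(g,p)\le(g[w],q)
\]
whenever $w$ labels a run of $\Bs$ from $p$ to $q$. It is invariant under the translations $f(g,p)=(fg,p)$, for $f\in\FG$. We write $s<t$ when $s\le t$ and $t\not\le s$. A \emph{class} is an equivalence class of this preorder. The \emph{height} $\hgt(g,p)\in\{1,\dots,n\}$ is the number of states reachable from $p$. Clearly $s\le t$ implies $\hgt(s)\ge\hgt(t)$, so height is constant on each class.

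\begin{fact}\label{fct:height}
If $s<t$, then $\hgt(s)>\hgt(t)$.
\end{fact}

\begin{proof}
Take a run from $p$ to $q$ witnessing $s\le t$. If the heights are equal, then $p$ and $q$ reach the same states, so all states of the run are strongly connected. By local symmetry, the run can be reversed. This gives $t\le s$.
\end{proof}

Let $T\subseteq\Omega$ have at most $d$ elements, and let
\[
\up T=\{t\in\Omega\mid s\le t\text{ for some }s\in T\}.
\]
We say that $T$ is \emph{forbidden} if, for some $g\in\FG$, the set $\up T$ meets each of $\{g\}\times F_1,\dots,\{g\}\times F_k$. Let $\Min(T)$ be the set of minimal classes of $\up T$. Each of them meets $T$, so there are at most $|T|$ of them. The \emph{rank} of $T$ is
\[
\rho(T)=\sum_{C\in\Min(T)}d^{\hgt(C)}.
\]
It is at most $R=d^{n+1}$. We may thus define a natural number
\begin{equation}\label{eq:N}
N(T)=
\begin{cases}
0&\text{if $T$ is forbidden},\\
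d^{R-\rho(T)}&\text{otherwise}.
\end{cases}
\end{equation}
This number depends only on $\up T$, and it is invariant under translations.

\begin{lemma}\label{lem:decay}
Let $T\subseteq\Omega$ and $s\in\Omega$, with $|T|<d$.
\begin{itemize}
\item If $s\in\up T$, then $N(T\cup\{s\})=N(T)$.
\item If $s\notin\up T$, then $N(T\cup\{s\})\le N(T)/d$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first case, adding $s$ does not change $\up T$. In the second, we may assume that $T\cup\{s\}$ is not forbidden, and then neither is $T$. When $s$ is added, its class becomes a new minimal class. At most $d-1$ classes stop being minimal. They lie strictly above $s$, so they have smaller height by Fact~\ref{fct:height}. Hence the rank increases by at least
\[
d^{\hgt(s)}-(d-1)\,d^{\hgt(s)-1}\ge1.\qedhere
\]
\end{proof}

\smallskip\noindent
{\bf Step 2: attaining the counts.} Fix a set $X$ of size $N(\emptyset)=d^R$. A subset $U$ of a set $W\subseteq\Omega$ is \emph{closed in $W$} if $W\cap\up U=U$.

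\begin{lemma}\label{lem:realize}
Let $W\subseteq\Omega$ with $|W|\le d$. There is a family, indexed by $X$, of sets closed in $W$ such that each $T\subseteq W$ is contained in exactly $N(T)$ members, counted with multiplicity.
\end{lemma}

\begin{proof}
By downward induction on $T\subseteq W$, the equations
\begin{equation}\label{eq:mult}
N(T)=\sum_{T\subseteq U\subseteq W}m(U)
\end{equation}
determine integers $m(T)$. We prove by the same induction that $m(T)\ge0$, with equality if $T$ is not closed in $W$.

Suppose that $T$ is not closed, and pick $s\in W\cap\up T$ outside $T$. By Lemma~\ref{lem:decay},
\[
0=N(T)-N(T\cup\{s\})=\sum_{T\subseteq U\subseteq W\setminus\{s\}}m(U).
\]
No set $U$ in this sum is closed, since $s\in\up U\setminus U$. By induction, the terms with $U\ne T$ vanish. Hence $m(T)=0$.

Suppose that $T$ is closed. Every proper superset $U\subseteq W$ of $T$ contains some $s\in W\setminus T$, and has $m(U)\ge0$ by induction. Therefore
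\[
\sum_{T\subsetneq U\subseteq W}m(U)\le\sum_{s\in W\setminus T}N(T\cup\{s\})\le N(T),
\]
where the last step uses Lemma~\ref{lem:decay} and $|W|\le d$. Hence $m(T)\ge0$.

Now take $m(U)$ copies of each $U\subseteq W$. By~\eqref{eq:mult}, this family has the required counts, and it has $N(\emptyset)=|X|$ members.
\end{proof}

Applying the lemma to $W=\{1\}\times Q$ gives our labels. They form a family $(S_x)_{x\in X}$ of subsets of $Q$ such that, for every $P\subseteq Q$,
\begin{equation}\label{eq:labels}
\bigl|\{x\in X\mid P\subseteq S_x\}\bigr|=N(\{1\}\times P).
\end{equation}
Thus $P$ is contained in some label exactly when $\{1\}\times P$ is not forbidden. The hypothesis $\bigcap_{j\le k}[L(\Bs_j)]=\emptyset$ says that $\{1\}\times I$ is not forbidden, which gives~(a). If $P$ meets every $F_j$, then $\{1\}\times P$ is forbidden, which gives~(b).

\smallskip\noindent
{\bf Step 3: matching the labels.} Equation~\eqref{eq:labels} determines the family $(S_x)_{x\in X}$ up to a permutation of $X$. Indeed, the multiplicity of $P$ is $N(\{1\}\times P)$ minus the multiplicities of its proper supersets.

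Fix $a\in A$, and apply Lemma~\ref{lem:realize} to $W=\{1,a\}\times Q$, which has $d$ elements. Write the members of the resulting family as
\[
(\{1\}\times Y_x)\cup(\{a\}\times Z_x),\qquad x\in X.
\]
A set $P\subseteq Q$ is contained in $N(\{1\}\times P)$ of the $Y_x$, and in $N(\{a\}\times P)$ of the $Z_x$. These two numbers are equal by translation invariance, so both $(Y_x)$ and $(Z_x)$ satisfy~\eqref{eq:labels}. Hence there are permutations $\sigma,\tau$ of $X$ such that
\[
Y_x=S_{\sigma(x)}\quad\text{and}\quad Z_x=S_{\tau(x)}\qquad\text{for all }x\in X.
\]
Let $a$ act on $X$ by $\sigma(x)\cdot a=\tau(x)$. Since $\FG$ is free, doing this for each letter of $A$ defines an action of $\FG$.

It remains to check~(c), which follows from the members of the family being closed in $W$. If $(p,a,q)\in\delta$, then $(1,p)\le(a,q)$, so $p\in S_{\sigma(x)}$ implies $q\in S_{\tau(x)}$. If $(p,a\inv,q)\in\delta$, then $(a,p)\le(1,q)$, so $p\in S_{\tau(x)}$ implies $q\in S_{\sigma(x)}$. This proves Proposition~\ref{prop:action} and Theorem~\ref{thm:main}.\qed

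\medskip
The proof also bounds the size of covers, independently of the alphabet.

\begin{corollary}\label{cor:size}
Suppose that $\As_1,\dots,\As_k$ have $n\ge1$ states in total and that their languages are \grp-coverable. Then a witnessing cover is given by the states of a single permutation automaton with $(2n)^{(2n)^{n+1}}$ states.
\end{corollary}

\subsection{Connection with the product theorem}

Proposition~\ref{prop:action} also gives the theorem of Ribes and Zalesskii directly.

\begin{corollary}[Ribes and Zalesskii~\cite{rz}]
Let $H_1,\dots,H_m$ be finitely generated subgroups of $\FG$, with $m\ge1$, and let $g\in\FG\setminus H_1\cdots H_m$. Some subgroup $K$ of finite index in $\FG$ satisfies $Kg\cap H_1\cdots H_m=\emptyset$.
\end{corollary}

\begin{proof}
For each $i$, take a state $p_i$. Attach to it one cycle spelling each nontrivial element of a finite generating set of $H_i$, and add the reverse of every transition. The values of the runs from $p_i$ to itself form the subgroup $H_i$. For $i<m$, join $p_i$ to $p_{i+1}$ through a new state by a one-way path labeled $aa\inv$, where $a\in A$ is arbitrary. With $p_1$ initial and $p_m$ final, this is a locally symmetric NFA $\Bs_1$ such that $[L(\Bs_1)]=H_1\cdots H_m$.

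Let $\Bs_2$ be a one-way path accepting a single word of value $g$. It is locally symmetric as well. Proposition~\ref{prop:action} gives a finite action in which $x_0\cdot g\notin x_0\cdot H_1\cdots H_m$. Take for $K$ the stabilizer of $x_0$.
\end{proof}

\begin{remark}
The method of iterated extensions controls the structure of the finite group, and thereby proves versions of the product theorem for restricted classes of finite groups~\cite{as,zhai}. Our construction controls the size of the set acted upon, but it does not give these versions.
\end{remark}

\section{Conclusion}

The hard implication in the characterization of \grp-covering follows from one property of the numbers $N(T)$: adding an element to $T$ changes nothing if this element is reachable from $T$, and otherwise divides the count by at least $2n$. This makes the counts attainable on both ends of an edge of the free group, and the permutations follow by matching.

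We have not tried to optimize Corollary~\ref{cor:size}. We leave open whether permutation automata of doubly exponential size are sometimes necessary to separate the languages of two NFAs.

\end{document}
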